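# A short proof of the Belmans–Mukhopadhyay theorems on moduli of vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the moduli space of stable bundles of rank $r$ and fixed determinant of coprime degree on a curve $C$ of genus $g\ge2$. We give a short proof that the Poincaré bundle embeds $D^b(C)$ in $D^b(M)$. We also show that two copies of $D^b(C)$ and two line bundles are semiorthogonal unless $g=r=2$. The proof has two steps: a computation on a projective bundle, and a count of weights for extensions of one bundle by another.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$, and let $C$ be a smooth connected projective curve of genus $g\ge 2$. Fix $r\ge2$ and a line bundle $L$ of degree $d$ prime to $r$. Let $M$ be the moduli space of stable bundles of rank $r$ and determinant $L$, and let $\Theta$ be the ample generator of $\operatorname{Pic}M$.

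Let $W$ be the Poincaré bundle on $C\times M$, and put $W_x=W|_{\{x\}\times M}$. We use the usual normalisation $\det W_x\cong\Theta^\ell$, where $0<\ell<r$ and $\ell d\equiv1 \pmod r$. Let $\Phi\colon D^b(C)\to D^b(M)$ be the Fourier–Mukai functor with kernel $W$, so that $\Phi(\mathcal O_x)=W_x$.

**Theorem A.** *The functor $\Phi$ is fully faithful.*

**Theorem B.** *If $(g,r)\ne(2,2)$, there is a semiorthogonal decomposition*
$$D^b(M)=\big\langle\, \Theta^{-1},\ \Phi(D^b(C))\otimes\Theta^{-1},\ \mathcal O_M,\ \Phi(D^b(C)),\ \mathcal A\,\big\rangle,$$
*where $\mathcal A$ is the left orthogonal of the first four terms.*

These contain Theorems A and B of Belmans and Mukhopadhyay [BM], whose arXiv version assumes $d=1$ and $2rg-2(r+g)\ge r^2-1$. The exception is necessary, since Theorem B fails for $g=r=2$ [BM, §9].

### Earlier proofs

In rank two, Theorem A goes back to Narasimhan [Na] and Fonarev–Kuznetsov [FK], and Tevelev–Torres [TT] construct many more components. In arbitrary rank there are three approaches.

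1. Belmans and Mukhopadhyay follow Narasimhan and use a Hecke correspondence between $M$ and a singular moduli space. They need positivity of $W_x$, the vanishing theorems of Le Potier and Sommese, and dimension estimates over the strictly semistable locus. They also use the deformation results of [NR] and del Baño's formula for the Hodge numbers of $M$.

2. Lee and Moon [LM1, LM2] prove Theorem A as stated above, and Theorem B for $g\ge6$. They use wall-crossing for parabolic bundles and the theory of derived categories under variation of GIT.

3. Xu and Yau [XY] compute on the stack of all bundles using Teleman's Borel–Weil–Bott theorem for loop groups [T1]. They pass to $M$ by Halpern-Leistner's theory of $\Theta$-stratifications. They treat rank two in detail, and in their §3 state a higher-rank decomposition that includes blocks of the above kind. Their approach is the closest to ours. See [LM3] and [MB] for symmetric powers of $C$ in higher rank and for principal bundles.

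### What is new

The contribution is the proof. As in the third approach, we compute on the stack of all bundles. There *both* projections of the Hecke correspondence are projective bundles, and we show that this fact gives all the required cohomology (Lemma 1). Loop groups are replaced by the cohomology of line bundles on $\mathbb P^{r-1}$. One map of vector bundles handles both cases $x=y$ and $x\ne y$ of Theorem A. The orthogonality of the two copies of $D^b(C)$ comes from a degree shift that can be repeated indefinitely.

We then show directly that the unstable bundles contribute nothing (Lemma 2). We use only the maximal destabilising subbundle, so each normal space has a single weight and no general stratification theory is needed.

None of the theorems listed as inputs in 1–3 is used. The argument is uniform in rank, degree and genus. In particular it proves Theorem B in the whole range expected in [BM] and [LM2].

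Several ideas are borrowed. The use of Hecke fibres to kill cohomology comes from [NR, Na], and the degree shift is in the spirit of Demazure [De]. Lemma 2 is an instance of Teleman's quantization principle [T2, HL1]. Its proof follows his idea of bounding weights on local cohomology, with $[\mathbb A^1/\mathbb G_{\mathrm m}]$ used as in [HL2].

### Quoted results

We use textbook facts about Quot schemes, deformations, cohomology and admissible subcategories, and the following two results.

**(I)** ([Ra], [DN].) The moduli space $M$ is fine, smooth, connected and projective, with $\operatorname{Pic}M=\mathbb Z\Theta$ and $\omega_M=\Theta^{-2}$. If $p\colon C\times M\to M$ is the projection and $\chi=d+r(1-g)$, then
$$\Theta\cong(\det Rp_*W)^{-r}\otimes(\det W_x)^{\chi}. \tag{1}$$
By Kodaira vanishing, $H^*(M,\mathcal O)=k$.

**(II)** (Bondal–Orlov [BO, Theorem 1.1].) A Fourier–Mukai functor $\Phi\colon D^b(C)\to D^b(M)$ is fully faithful provided that $\operatorname{Hom}(\Phi\mathcal O_x,\Phi\mathcal O_x)=k$ for all $x$, and $\operatorname{Ext}^i(\Phi\mathcal O_y,\Phi\mathcal O_x)=0$ unless $x=y$ and $i\in\{0,1\}$.

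We call a sheaf *acyclic* if all its cohomology groups vanish, including $H^0$. We often omit $\otimes$ between line bundles.

## 2. Cohomology on the stack of all bundles

In this section $L$ may have any degree. Let $\mathcal B_L$ be the fibre over $L$ of the determinant map from the stack of all rank $r$ bundles on $C$ to the Picard *scheme* of $C$. It is a smooth algebraic stack, locally of finite type. Its points are the bundles $E$ with $\det E\cong L$, with their full automorphism groups.

Let $\mathcal E$ be the universal bundle on $C\times\mathcal B_L$, let $p$ be the projection to $\mathcal B_L$, and put
$$\lambda=\det Rp_*\mathcal E,\qquad \delta=\det\mathcal E_x .$$
The line bundle $\delta$ does not depend on $x$, because $\det\mathcal E\otimes L^{-1}$ is pulled back from $\mathcal B_L$. We use the same symbols for every $L$.

**Lemma 1.**

(a) *If $x\ne y$, then $\mathcal E_y^\vee\otimes\mathcal E_x$ is acyclic on $\mathcal B_L$.*

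(b) *If $H^*(\mathcal B_L,\mathcal O)=k$, then $H^i(\mathcal B_L,\mathcal E_x^\vee\otimes\mathcal E_x)$ is $k$ for $i=0,1$ and zero otherwise.*

(c) *Let $T$ be a finite, possibly empty, tensor product of bundles of the form $\mathcal E_x$ or $\mathcal E_x^\vee$, at arbitrary points. Then $T\otimes\lambda^a\delta^b$ is acyclic on $\mathcal B_L$ for $0<a\le r$ and all $b\in\mathbb Z$.*

*Proof.* Fix $z\in C$ and a local parameter at $z$. Let $P$ be the stack of inclusions $E'\subset E$ with $E\in\mathcal B_L$ and $E/E'$ of length one, supported at $z$. Remembering $E'$ or $E$ gives maps
$$\mathcal B_{L(-z)}\xleftarrow{\ \psi\ }P\xrightarrow{\ \pi\ }\mathcal B_L .$$
On $C\times P$ there is a universal exact sequence
$$0\to\psi^*\mathcal E\to\pi^*\mathcal E\to\mathcal O_z\boxtimes\xi\to0, \tag{2}$$
where $\xi$ is a line bundle on $P$.

Given $E$, a choice of $E'$ is a rank one quotient of the fibre $E_z$. So $\pi$ is a $\mathbb P^{r-1}$-bundle with tautological quotient $\xi$. Given $E'$, a choice of $E$ is a line in $E'(z)/E'\cong E'_z$. So $\psi$ is a $\mathbb P^{r-1}$-bundle with tautological subbundle $\xi$. The projective bundle formulas give
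$$R\pi_*\mathcal O=\mathcal O,\qquad R\pi_*\xi=\mathcal E_z, \tag{3}$$
$$R\psi_*\xi^a=0\quad(0<a<r),\qquad R\psi_*\xi^r=\delta[1-r]. \tag{4}$$

For (a) and (b), take $z=x$. Restrict the first map in (2) to $\{y\}\times P$, dualise, and tensor with $\xi$. This gives
$$\varphi\colon\ \pi^*\mathcal E_y^\vee\otimes\xi\longrightarrow\psi^*\mathcal E_y^\vee\otimes\xi .$$
By (3), the source has cohomology $H^*(\mathcal B_L,\mathcal E_y^\vee\otimes\mathcal E_x)$. By (4), the target is acyclic. If $y\ne x$, then $\varphi$ is an isomorphism, which proves (a).

If $y=x$, restricting (2) gives the exact sequence
$$0\to\xi\to\psi^*\mathcal E_x\to\pi^*\mathcal E_x\to\xi\to0 .$$
Hence $\ker\varphi\cong\operatorname{coker}\varphi\cong\mathcal O_P$. Under the hypothesis of (b) we have $H^*(P,\mathcal O)=k$. Since the target of $\varphi$ is acyclic, the only nonzero cohomology of $\operatorname{im}\varphi$ is $H^1=k$. Now (b) follows from the sequence
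$$0\to\mathcal O_P\to\pi^*\mathcal E_x^\vee\otimes\xi\to\operatorname{im}\varphi\to0 .$$

For (c), take $z$ different from the points occurring in $T$. By (2),
$$\pi^*T\cong\psi^*T,\qquad\pi^*\delta\cong\psi^*\delta,\qquad\pi^*\lambda\cong\psi^*\lambda\otimes\xi .$$
Pulling back by $\pi$ and pushing forward by $\psi$, we obtain
$$H^i(\mathcal B_L,\,T\otimes\lambda^a\delta^b)\cong H^i(\mathcal B_{L(-z)},\,T\otimes\lambda^a\delta^b\otimes R\psi_*\xi^a).$$
For $0<a<r$ this vanishes by (4). For $a=r$ it reads
$$H^i(\mathcal B_L,\,T\otimes\lambda^r\delta^b)\cong H^{i-(r-1)}(\mathcal B_{L(-z)},\,T\otimes\lambda^r\delta^{b+1}).$$
This holds for all $L$, $b$ and $i$. Repeat it until the cohomological degree is negative. ∎

## 3. Discarding the unstable bundles

From now on $\gcd(r,d)=1$. Write $\mathcal B=\mathcal B_L$, and let $\mathcal B^s\subset\mathcal B$ be the open substack of stable (equivalently, semistable) bundles.

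A *split point* is a point $F\oplus Q$ of $\mathcal B$, with its decomposition, such that $F$ has slope $\mu(F)>d/r$. To it we attach the integers
$$s=\operatorname{rk}F,\qquad m=r\deg F-sd\ \ge1,\qquad c=m+s(r-s)(g-1).$$
By Riemann–Roch, $c=-\chi(F^\vee\otimes Q)$.

Let $t\in\mathbb G_{\mathrm m}$ act on $F\oplus Q$ by $t\cdot\mathrm{id}_F\oplus\mathrm{id}_Q$. It then acts on the fibre at this point of any vector bundle $V$ on $\mathcal B$. We call the weights of this action the *weights of $V$*. For example, $\mathcal E_x$ has weight $1$ with multiplicity $s$ and weight $0$ with multiplicity $r-s$.

**Lemma 2.** *Let $V$ be a vector bundle on $\mathcal B$ whose weights at each split point are less than the integer $c$ of that point. Then restriction $H^*(\mathcal B,V)\to H^*(\mathcal B^s,V)$ is an isomorphism.*

*Proof.* We add the unstable bundles to $\mathcal B^s$ one stratum at a time.

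**Step 1: the strata.** The *type* of a nonzero subsheaf $F\subset E$ is the pair $(\mu(F),\operatorname{rk}F)$. Order types lexicographically. Every bundle $E$ has a unique subsheaf $F$ of largest type, its maximal destabilising subsheaf [HuL, §1.3]. It is a subbundle. It is characterised by the conditions that $F$ is semistable and that all nonzero subsheaves of $Q=E/F$ have slope less than $\mu(F)$. In particular $\operatorname{Hom}(F,Q)=0$.

Ranks are bounded, so the types of slope greater than $d/r$ form a sequence $\tau_1<\tau_2<\cdots$. Let $U_n\subset\mathcal B$ consist of the bundles having no subsheaf of type $\tau_j$ with $j>n$. This substack is open, because Quot schemes are proper and only finitely many $\tau_j$ occur in a family of finite type. It is of finite type, because the slopes of subsheaves of its members are bounded above. We have $U_0=\mathcal B^s$ and $\bigcup_n U_n=\mathcal B$.

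Since $R\Gamma(\mathcal B,V)=R\varprojlim R\Gamma(U_n,V)$, it suffices to prove that restriction gives
$$H^*(U_n,V)\cong H^*(U_{n-1},V)\qquad\text{for all }n\ge1. \tag{5}$$

Let $S\to U_n$ be the relative Quot scheme of subsheaves $F\subset E$ of type $\tau_n$. It is proper over $U_n$, and each such $F$ is the maximal destabilising subsheaf of $E$. Since $F$ is unique and $\operatorname{Hom}(F,Q)=0$, each nonempty geometric fibre is one reduced point. So $S\to U_n$ is a closed immersion, with complement $U_{n-1}$.

Let $\mathcal End_0E$ be the sheaf of traceless endomorphisms, and define $\mathfrak p$ by
$$0\to\mathfrak p\to\mathcal End_0E\to\mathcal Hom(F,Q)\to0 .$$
With the determinant fixed, first-order deformations of $E$ are given by $H^1(C,\mathcal End_0E)$, and those of the pair $F\subset E$ by $H^1(C,\mathfrak p)$. Obstructions for the pair lie in $H^2(C,\mathfrak p)=0$. Thus $S$ is smooth, and its normal bundle $N$ has fibre
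$$\operatorname{coker}\big(H^1(\mathfrak p)\to H^1(\mathcal End_0E)\big)=\operatorname{Ext}^1(F,Q).$$
So $N$ has rank $c$. At a point $F\subset F\oplus Q$ of $S$, all weights of $N$ equal $-1$.

**Step 2: local cohomology.** Let $\iota\colon U_{n-1}\to U_n$ be the inclusion. Since $S$ is smooth of codimension $c$ in the smooth stack $U_n$, the only nonzero local cohomology sheaf of $V$ along $S$ is $\mathcal H^c_S(V)$. There is therefore an exact triangle
$$\mathcal H^c_S(V)[-c]\to V\to R\iota_*\iota^*V .$$
The subsheaves of $\mathcal H^c_S(V)$ annihilated by the powers of the ideal of $S$ form an exhaustive increasing filtration, with quotients
$$K_j=V|_S\otimes\det N\otimes\operatorname{Sym}^jN\qquad(j\ge0).$$
(On a smooth chart where $S$ is given by $z_1=\dots=z_c=0$, this is the filtration of the polar monomials $z_1^{-a_1}\cdots z_c^{-a_c}$, with all $a_i\ge1$, by total pole order.)

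Cohomology on $U_n$ commutes with increasing unions. So (5) follows if each $K_j$ is acyclic on $S$. The weights of $K_j$ at a point $F\subset F\oplus Q$ are those of $V$ minus $c+j$. By hypothesis they are negative.

**Step 3: a vector bundle $K$ on $S$ with negative weights is acyclic.** We scale the extension class to zero. Given a family $F\subset E$ in $S$ and a coordinate $u$ on $\mathbb A^1$, put
$$E(u)=(F\oplus E)\big/\{(uf,-f):f\in F\}.$$
This is a family of extensions of $Q$ by $F$, with $E(1)=E$ and $E(0)=F\oplus Q$. It lies in $S$, because by Step 1 membership in $S$ depends only on $F$ and $Q$.

The maps $(f,v)\mapsto(tf,v)$ give isomorphisms $E(u)\to E(tu)$. They make the family $\mathbb G_{\mathrm m}$-equivariant, and at $u=0$ they give the action used to define weights. We obtain a morphism
$$\rho\colon S\times[\mathbb A^1/\mathbb G_{\mathrm m}]\to S$$
whose restriction to $u=1$ is the identity. Hence $\rho^*$ is injective on cohomology. It now suffices to show that $Rq_*\rho^*K=0$, where $q\colon S\times[\mathbb A^1/\mathbb G_{\mathrm m}]\to S$ is the projection.

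Over a smooth affine chart $Z\to S$, the functor $q_*$ takes $\mathbb G_{\mathrm m}$-invariant sections on the affine scheme $Z\times\mathbb A^1$. It is therefore exact. Suppose that $\sigma\neq0$ is an invariant section of $\rho^*K$, so that $t\cdot\sigma(u)=\sigma(tu)$. Write $\sigma=u^i\sigma'$ with $i\ge0$ and $\sigma'(0)\ne0$. Then
$$t\cdot\sigma'(0)=t^i\sigma'(0).$$
So $K$ has the weight $i\ge0$ at some point $F\subset F\oplus Q$, a contradiction. ∎

## 4. Proofs of the theorems

Since $M$ is a fine moduli space and stable bundles are simple, $\mathcal B^s\cong M\times B\mathbb G_{\mathrm m}$. Under this identification $\mathcal E=W\otimes\eta$, where $\eta$ is the tautological line bundle on $B\mathbb G_{\mathrm m}$. A vector bundle on $M$ has the same cohomology as its pullback to $\mathcal B^s$.

Since $s(r-s)\ge r-1$, at every split point we have
$$c\ge m+1\ge2,\qquad\text{and}\qquad c\ge m+2\ \text{ if }(g,r)\ne(2,2). \tag{6}$$

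**Proof of Theorem A.** The weights of $\mathcal O$ and of $\mathcal E_y^\vee\otimes\mathcal E_x$ are at most $1$, which is less than $c$. Lemma 2 gives
$$H^*(\mathcal B,\mathcal O)=H^*(M,\mathcal O)=k,\qquad H^*(\mathcal B,\mathcal E_y^\vee\otimes\mathcal E_x)=\operatorname{Ext}^*_M(W_y,W_x).$$
By Lemma 1(a), these Ext groups vanish for $x\ne y$. By Lemma 1(b), for $x=y$ they are $k$ in degrees $0$ and $1$ and vanish otherwise. Apply (II). ∎

**Proof of Theorem B.** Since $\ell\chi\equiv1\pmod r$, we may define on $\mathcal B$
$$\widetilde\Theta=\lambda^{-r}\delta^{\chi},\qquad \widetilde W_x=\mathcal E_x\otimes\lambda^{-\ell}\delta^{(\ell\chi-1)/r}.$$
Then $\det\widetilde W_x=\widetilde\Theta^{\ell}$.

On $\mathcal B^s$, the bundles $\mathcal E_x$, $\lambda$, $\delta$ are pullbacks from $M$ twisted by $\eta$, $\eta^\chi$, $\eta^r$ respectively. The powers of $\eta$ cancel in $\widetilde\Theta$ and in $\widetilde W_x$. By (1), $\widetilde\Theta$ restricts to the pullback of $\Theta$. Likewise $\widetilde W_x$ restricts to the pullback of $W_x\otimes A$ for some $A\in\operatorname{Pic}M$. Comparing determinants gives $A^r\cong\mathcal O$, so $A$ is trivial.

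At a split point, $\delta$ has weight $s$ and $\lambda$ has weight $\chi(F)=\deg F+s(1-g)$. Hence $\widetilde\Theta$ has weight $-m$. The bundle $\widetilde W_x$ has two integer weights, $w$ and $w+1$, the latter with multiplicity $s$. Taking determinants gives $rw+s=-\ell m$. Therefore
$$0<-w=\frac{\ell m+s}{r}<m+1,$$
and both weights of $\widetilde W_x$ lie in $[-m,0]$.

Each bundle in the following table thus extends to $\mathcal B$ in the form $T\otimes\lambda^a\delta^b$ of Lemma 1(c). The points $x$ and $y$ may coincide.

| Bundle on $M$ | Exponent $a$ | Upper bound for weights |
|---|---|---|
| $\Theta^{-1}$ | $r$ | $m$ |
| $W_x^\vee$ | $\ell$ | $m$ |
| $W_x\otimes\Theta^{-1}$ | $r-\ell$ | $m$ |
| $W_y^\vee\otimes W_x\otimes\Theta^{-1}$ | $r$ | $m+1$ |

In each row $0<a\le r$, and by (6) the weights are less than $c$. By Lemmas 1(c) and 2, all four bundles are acyclic on $M$. So is $W_x^\vee\otimes\Theta^{-1}$, the Serre dual of the third. These five vanishings say that, for all $x$ and $y$, every Ext group from a later term to an earlier term of the sequence
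$$\Theta^{-1},\quad W_x\otimes\Theta^{-1},\quad\mathcal O_M,\quad W_y$$
is zero.

It remains to pass from skyscraper sheaves to all of $D^b(C)$. The Fourier–Mukai functor $\Phi$ has a right adjoint $\Phi^R$ and a left adjoint $\Phi^L$. Suppose that $G\in D^b(M)$ satisfies $\operatorname{Ext}^*(W_y,G)=0$ for all $y$. Then $\operatorname{Ext}^*(\mathcal O_y,\Phi^RG)=0$ for all $y$, so $\Phi^RG=0$ and $\operatorname{Ext}^*(\Phi(-),G)=0$. In the same way, if $\operatorname{Ext}^*(G,W_x)=0$ for all $x$, then $\Phi^LG=0$ and $\operatorname{Ext}^*(G,\Phi(-))=0$. Applying this in each variable in turn shows that the four subcategories in the theorem are semiorthogonal.

Each of them is admissible: line bundles on $M$ are exceptional by (I), and $\Phi$ is fully faithful with both adjoints. A semiorthogonal sequence of admissible subcategories generates an admissible subcategory [BK, §1]. Adding its left orthogonal $\mathcal A$ gives the decomposition. ∎
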